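# Higher regularized theta lifts on the symmetric space of $\mathrm{SL}_N$ and their periods

Claude

*Autonomous unpublished manuscript*

**Abstract.** Branchereau attached to a harmonic weak Maass form of weight $2-N$ a singular $(N-1)$-form on $\mathrm{SL}_N(\mathbb R)/\mathrm{SO}(N)$. We extend this lift to all weights $2-N-2j$ and evaluate its periods, both over transverse cycles with polynomial coefficients and over tori. For weakly holomorphic input and $j\ge1$, the period over the torus of any totally real field is an explicit linear form in logarithms of algebraic numbers, with a denominator independent of the field. These periods span an infinite-dimensional space over $\overline{\mathbb Q}$.

**Contents.** 1. Introduction. 2. Theta series with polynomial coefficients. 3. The higher regularized lifts. 4. Periods over tori.

## 1. Introduction

Gross and Zagier [GZ, GKZ] conjectured that CM values of certain higher Green functions are algebraic multiples of logarithms of algebraic numbers. These functions are regularized theta lifts, in the sense of Borcherds [Bo] and Bruinier–Funke [BF], of iterated Maass derivatives of weakly holomorphic forms. This description was used in [Via, BEY, Li1, Li2] and led to the proof of the conjecture by Bruinier–Li–Yang [BLY].

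Branchereau [Br2] constructed a regularized lift on the symmetric space of $\mathrm{SL}_N$, where periods over tori take the place of CM values. His input has weight $2-N$, which corresponds to the ordinary Green function. He proved an adjointness formula containing a limit of Fourier coefficients. He then evaluated it for fields of even degree, after summing over the narrow class group against a totally odd quadratic character whose Eisenstein series vanishes at $s=0$.

We evaluate that limit for every transverse cycle. We also prove the analogue for $\mathrm{SL}_N$ of the Gross–Zagier conjecture, in every weight, for every totally real field and every Schwartz function.

**1.1. Higher lifts.** Let $N\ge2$ and $G=\mathrm{GL}_N(\mathbb R)^+$. Let $X$ be the cone of positive definite symmetric matrices and $S\subset X$ the locus of determinant one. We write $z=gg^t=u^2z_1$ with $u>0$ and $z_1\in S$.

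Let $V=\mathbb Q^N\times\mathbb Q^N$, with $Q(\mathbf v)=v^tw$ and $g\mathbf v=(gv,g^{-t}w)$ for $\mathbf v=(v,w)$. If $Q(\mathbf v)>0$, put $X_{\mathbf v}=\{z: zw=v\}$, and let $S_{\mathbf v}$ be its projection to $S$.

Fix $\phi\in\mathcal S(V_{\mathbb A_f})$. Let $\Gamma\subset \mathrm{SL}_N(\mathbb Z)$ be a torsion-free congruence subgroup preserving $\phi$, and let $\Gamma'\subset\mathrm{SL}_2(\mathbb Z)$ be a congruence subgroup preserving $\phi$ under the Weil representation $\omega_f$. For a cusp $r=\gamma_r\infty$ of $\Gamma'$, of width $w_r$, put $\phi_r=\omega_f(\gamma_r^{-1})\phi$.

Let $j\ge0$ and $k=N+2j$. Let $f\in H_{2-k}(\Gamma')$ be a harmonic weak Maass form as in [Br2], so that $\xi f\in S_k(\Gamma')$. Denote by $a_r^+(f,n)$ the coefficients of the holomorphic part of $f|\gamma_r$, and set
$$m_f(\mathbf v)=\sum_r w_r\,a_r^+(f,-Q(\mathbf v))\,\phi_r(\mathbf v),\qquad S_f=\bigcup_{Q(\mathbf v)>0,\ m_f(\mathbf v)\neq0}S_{\mathbf v}.$$
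We call $f$ *integral* if $m_f(\mathbf v)\in\mathbb Z$ whenever $Q(\mathbf v)>0$. This condition involves only the principal parts of $f$.

Let $\mathcal F_T$ be a fundamental domain for $\Gamma'$ truncated at height $T$, and let $d\mu=dx\,dy/y^2$. We write $\int^{\rm reg}H\,d\mu=C_0$ when $\int_{\mathcal F_T}H\,d\mu=C_0+C_1\log T+o(1)$. Let $\delta=\frac1{2\pi i}\partial_\tau-\frac{k'}{4\pi y}$ be the raising operator in weight $k'$. With the kernel $E_\psi$ of [Br2], recalled in §2.3, we define
$$\Phi_j(z_1,f,\phi)=\int^{\rm reg}E_\psi(z_1,\tau,\phi)\,\delta^jf(\tau)\,d\mu .$$
This is a smooth $(N-1)$-form on $S\smallsetminus S_f$. For $j=0$ it is Branchereau's lift, by [Br2, Proposition 3.2].

**1.2. Periods over arbitrary cycles.** One can also absorb the extra weight into a coefficient system. Let $\mathcal H_j$ be the space of polynomials of bidegree $(j,j)$ in $(v,w)$ killed by $\Delta=\sum_i\partial_{v_i}\partial_{w_i}$. For $P\in\mathcal H_j$, Section 2 constructs a theta series $\theta(\varphi_P)\in\Omega^N(X)$ of weight $k$ and a kernel $E_{\psi,P}\in\Omega^{N-1}(S)$ of weight $k-2$, with $E_{\psi,1}=E_\psi$. Put
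$$\Phi(z_1,f,\phi;P)=\int^{\rm reg}E_{\psi,P}\,f\,d\mu.$$

For a smooth $(N-1)$-simplex $c$ in $S$, let $\bar c(x,u)=u^2c(x)$ be the *cell* above it, with the product orientation. We call $c$ *transverse* if it and its faces are transverse to each $S_{\mathbf v}$ occurring in $S_f$. Then $\bar c$ meets $X_{\mathbf v}$ in finitely many interior points $z$, and the map $z\mapsto zw-v$ on $\bar c$ has nonzero Jacobian there. Let $\iota(z)$ be its sign.

For a cycle $c=\sum c_i\otimes P_i$ on $\Gamma\backslash S$ with coefficients in $\mathcal H_j$, put
$$E'_\varphi(c,\phi)=\frac{\partial}{\partial s}\Big|_{s=0}\sum_i\int_{\bar c_i}\det(z)^{-s}\,\theta(\varphi_{P_i}).$$
If $j=0$, this equals $A(c,\phi)+B(c,\phi)\log y+o(1)$ as $y\to\infty$.

**Theorem 1.1.** *If the simplices $c_i$ are transverse, then*
$$\begin{aligned}2N(-1)^N\sum_i\int_{c_i}\Phi(z_1,f,\phi;P_i)={}&\sum_i\sum_{Q(\mathbf v)>0}m_f(\mathbf v)P_i(\mathbf v)\sum_{z\in\bar c_i\cap X_{\mathbf v}}\iota(z)\log\det z\\&+\langle E'_\varphi(c,\phi),\xi f\rangle-\mathbf 1_{j=0}\sum_rw_ra_r^+(f,0)A(c,\phi_r).\end{aligned}$$
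*The integrals converge absolutely and the sums are finite.*

For $j=0$ this evaluates the limit in [Br2, Theorem 1.2]. The sign of the Petersson product is opposite to the one printed there; it comes from (3.3) below.

If $f$ is integral, the $P_i$ are rational and the $\bar c_i$ are cones spanned by rational matrices, then the points $z$ are rational. The first term on the right is then a rational multiple of the logarithm of a rational number, so such logarithms are not special to tori.

**1.3. Periods over tori.** Let $F$ be a totally real field of degree $N$, with embeddings $\sigma_1,\dots,\sigma_N$ and a basis $(\omega_i)$ such that $\det(\sigma_l\omega_i)>0$. This basis and its trace dual identify $V$ with $F\times F$, so that $Q(v,w)=\operatorname{Tr}(vw)$.

Let $U\simeq\mathbb Z^{N-1}$ be the group of totally positive units whose matrix lies in $\Gamma$. Let $c_F$ be the compact torus cycle in $\Gamma\backslash S$, with fundamental group $U$ (see §4.1). Put $\mathfrak a=\sum\mathbb Z\omega_i$ and $\mathfrak b=\mathfrak a\mathfrak a^\vee$, where $\mathfrak a^\vee$ is the trace dual. If $\mathfrak a$ is a fractional ideal, $\mathfrak b$ is the inverse different.

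For $\nu\in F$ and $\beta\otimes x\in F\otimes_{\mathbb Z}F^{\times,+}$ define
$$\mathsf P(\nu)=\sum_{i=0}^j(-1)^i\binom ji\binom{j+N-2}{i}\nu^i(\operatorname{Tr}\nu-\nu)^{j-i},\qquad \operatorname{reg}(\beta\otimes x)=\sum_{l=1}^N\sigma_l(\beta)\log\sigma_l(x),$$
and put $\operatorname{ord}_{\mathfrak p}(\beta\otimes x)=\beta\operatorname{ord}_{\mathfrak p}x$. Finally let
$$Z_1(s)=\pi^{-N\frac{1+s}2}\,\Gamma\!\left(\tfrac{1+s}2\right)^{N}\sum_{v\in F^\times/U}\phi(v,0)\frac{\operatorname{sgn}\mathrm N(v)}{|\mathrm N(v)|^s}.$$
Define $Z_2$ in the same way with $\phi(0,w)$. Both functions continue to entire functions, and we set $Z(\phi)=2^{1-N}(Z_2'(0)-Z_1'(0))$.

**Theorem 1.2.** *There is a smooth modular form $\mathcal G$ of weight $k$ and moderate growth, given by (4.5), such that for every $f\in H_{2-k}(\Gamma')$*
$$2N(-1)^{N+j}\int_{c_F}\Phi_j(z_1,f,\phi)=\operatorname{reg}\mathbf x(f)-\langle\mathcal G,\xi f\rangle+\mathbf 1_{j=0}\sum_rw_ra_r^+(f,0)Z(\phi_r).$$
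*Here $\mathbf x(f)\in\mathbb C\otimes F\otimes F^{\times,+}$ is the finite sum (4.4). For every prime $\mathfrak p$ of $F$,*
$$\operatorname{ord}_{\mathfrak p}\mathbf x(f)=\sum_{\substack{(v,w)\in U\backslash V\\ vw\gg0}}m_f(v,w)\operatorname{sgn}\mathrm N(w)\,\mathsf P(vw)\operatorname{ord}_{\mathfrak p}(v/w).\tag{1.1}$$
*There is an integer $\kappa\ge1$, depending only on $N,j,\Gamma,\phi$, such that $\kappa\,\mathbf x(f)\in\mathfrak b^j\otimes F^{\times,+}$ for every $F$, every basis and every integral $f$.*

**Corollary 1.2.1.** *Let $j\ge1$, let $f$ be weakly holomorphic and integral, and let $\beta_1,\dots,\beta_N$ be a $\mathbb Z$-basis of $\mathfrak b^j$. There are $x_1,\dots,x_N\in F^{\times,+}$ such that*
$$\int_{c_F}\Phi_j(z_1,f,\phi)=\frac1{2N\kappa}\sum_{i,l=1}^N\sigma_l(\beta_i)\log\sigma_l(x_i).$$

By Baker's theorem [Ba], such a period is zero or transcendental. The next result shows that many of them are nonzero.

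**Theorem 1.3.** *For every $F$ and every $j\ge1$ there are $\phi$ and $\Gamma'$ for which the periods in Corollary 1.2.1 span an infinite-dimensional $\overline{\mathbb Q}$-vector space.*

The other maximal $\mathbb Q$-tori that split over $\mathbb R$ come from products $F=F_1\times\dots\times F_n$ of totally real fields. The cycle $c_F$ is then noncompact; for $F=\mathbb Q^N$ it is an Ash–Rudolph modular symbol. We define its *regularized period* to be $\int^{\rm reg}\big(\int_{c_F}E_\psi\big)\delta^jf\,d\mu$. For a field this is the ordinary period, by Proposition 3.2.

**Theorem 1.4.** *Let $F=F_1\times\dots\times F_n$ and let $\phi$ take algebraic values. Let $f$ be weakly holomorphic with algebraic coefficients at all cusps. Then the regularized period exists. It is a $\overline{\mathbb Q}$-linear combination of logarithms of conjugates of elements of the groups $F_i^{\times,+}$, and of constants $Z(\phi')$ attached to algebraic-valued Schwartz functions $\phi'$ for the fields $F_i$.*

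The setting of [Br2, Theorem 1.3] is the case of Theorem 1.2 where $j=0$, $N$ is even and $\phi=\phi_{\chi,\mathfrak c}$. For $N=2$, the closest earlier results are the formulas of [GKZ, Li1, BLY] for averages of higher Green functions, which involve the same Hilbert–Eisenstein series. The construction in [BLY] uses the Doi–Naganuma lift and is specific to quadratic fields, and its denominator depends on the CM cycle. We do not bound $\kappa$ explicitly, and we do not determine the exact span of the periods.

**1.4. Overview.** Section 2 adds polynomial coefficients to the forms of [Br1, Br2], following the idea of Funke–Millson [FM]. Section 3 treats convergence and proves Theorem 1.1 by the Stokes argument of [BF, Br2].

In Section 4 we insert the logarithm of one coordinate of the torus into a theta integral, as Charollois–Li [CL] and [Li1, BLY] do for quadratic fields. This logarithm is not invariant under units, so it creates boundary terms along subtori of dimension $N-2$. We cancel them using the vanishing of the homology of $\Gamma$ in that degree, due to Li–Sun [LS]. Linking numbers then appear as exponents of units. For linking numbers arising from theta integrals on hyperbolic manifolds, see [Ch].

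## 2. Theta series with polynomial coefficients

**2.1. Differential forms.** For $g\in G$ and $\mathbf v\in V_{\mathbb R}$ put
$$a=g^{-1}v-g^tw,\qquad b=g^{-1}v+g^tw,\qquad \lambda=\tfrac12\big(g^{-1}dg+(g^{-1}dg)^t\big).$$
Then $a=-g^{-1}(zw-v)$ and $\|a\|^2=M-2Q(\mathbf v)$, where $M=v^tz^{-1}v+w^tzw$.

The operators $\eta_i=\sum_m\lambda_{im}\wedge(b_m-\frac1{2\pi}\partial_{b_m})$ anticommute, and the vector $(\eta_i)$ transforms under $\mathrm{SO}(N)$ like $a$. With products taken in increasing order, define
$$\varphi^0=\prod_i\eta_i\;e^{-\pi\|a\|^2},\qquad \beta_l=(-1)^{l-1}\prod_{i\ne l}\eta_i\;e^{-\pi\|a\|^2},\qquad \alpha^0=-\frac12\sum_la_l\beta_l .$$
For $\mathbf v'\in V_{\mathbb R}$ with coordinates $(a',b')$, put $\beta[\mathbf v']=-\sum_la'_l\beta_l$. The forms $\varphi^0$, $\alpha^0$ and $\beta[\mathbf v']$ descend to $X$. The Hermite polynomials satisfy $(b-\frac1{2\pi}\partial_b)^d1=(2\sqrt\pi)^{-d}H_d(\sqrt\pi b)$, so $\varphi^0$ and $\alpha^0$ are the forms of [Br2, §2.2].

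Let $\mathcal E$ be the Euler operator on $V_{\mathbb R}$, and let $\mathcal V=\mathcal E-\frac1{2\pi}\Delta$.

**Lemma 2.1.** *The forms $\varphi^0,\beta[\mathbf v'],\alpha^0$ have $\mathcal V$-eigenvalues $0,-1,-2$. Moreover*
$$d\beta[\mathbf v']=\partial_{\mathbf v'}\varphi^0,\qquad d\alpha^0=\tfrac1{4\pi}\Delta\varphi^0 .$$

*Proof.* We have $\Delta=\sum(\partial_{b_i}^2-\partial_{a_i}^2)$. Thus $e^{-\pi\|a\|^2}$ has eigenvalue $-N$, the operator $b_m-\frac1{2\pi}\partial_{b_m}$ raises the eigenvalue by one, and $\partial_{a_l}$ lowers it by one. Since $a_l\beta_l=-\frac1{2\pi}\partial_{a_l}\beta_l$, the first claim follows.

The differential of a form on $X$ can be computed on horizontal vectors of $G$. On these vectors, $d\lambda=0$, $da=-\lambda b$ and $db=-\lambda a$. As $\lambda$ is symmetric, $d$ acts on a polynomial in $b$ times $e^{-\pi\|a\|^2}$ by $2\pi\sum a_i\eta_i$. Hence $d\beta_l=2\pi a_l\varphi^0$ on horizontal vectors, and
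$$d\beta[\mathbf v']=\sum_l(\lambda b')_l\wedge\beta_l-2\pi\langle a',a\rangle\varphi^0 .$$
This equals $\partial_{\mathbf v'}\varphi^0$, because $[\partial_{\mathbf v'},\eta_l]=(\lambda b')_l\wedge$. Taking $\mathbf v'=\mathbf v$ gives $2\,d\alpha^0=\mathcal E\varphi^0=\frac1{2\pi}\Delta\varphi^0$. ∎

**2.2. Polynomial coefficients.** The operators
$$\hat v_i=v_i-\tfrac1{4\pi}\partial_{w_i},\qquad \hat w_i=w_i-\tfrac1{4\pi}\partial_{v_i}$$
commute with each other and with $d$, and they raise the $\mathcal V$-eigenvalue by one. For a polynomial $P$, put $\widehat P=P(\hat v,\hat w)$. For $P$ of bidegree $(j,j)$ define
$$\varphi_P=\widehat P\varphi^0,\qquad \alpha_P=\widehat P\alpha^0+\frac1{4\pi}\sum_i\Big(\widehat{\partial_{v_i}P}\,\beta[(0,e_i)]+\widehat{\partial_{w_i}P}\,\beta[(e_i,0)]\Big).$$
These forms are invariant under the simultaneous action of $G$ on $z$, $\mathbf v$ and $P$.

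The operators $\hat v,\hat w,\partial_v,\partial_w$ satisfy the same commutation relations as $v,w,\partial_v,\partial_w$. The Leibniz rule therefore gives
$$\Delta\widehat P=\widehat{\Delta P}+\sum_i\big(\widehat{\partial_{v_i}P}\,\partial_{w_i}+\widehat{\partial_{w_i}P}\,\partial_{v_i}\big)+\widehat P\Delta .$$
Together with Lemma 2.1, this shows that
$$\tfrac1{4\pi}\Delta\varphi_P=d\alpha_P\qquad(P\in\mathcal H_j).\tag{2.1}$$

Below, $p$ denotes one of the forms $\varphi_P$, $\alpha_P$, $\widehat P\alpha^0$. It is $e^{-\pi\|a\|^2}$ times a polynomial in $(a,b)$ of degree at most $d$ in $b$, and it satisfies $\mathcal Vp=2np$, where
$$(n,d)=(j,\,N+2j)\ \text{ for }\varphi_P,\qquad (n,d)=(j-1,\,N+2j-1)\ \text{ for }\alpha_P,\ \widehat P\alpha^0.\tag{2.2}$$

**2.3. Theta series.** Define
$$\theta(p)=\theta(p,\tau,\phi)=y^{-n}\sum_{\mathbf v\in V}\phi(\mathbf v)\,p(z,\sqrt y\,\mathbf v)\,e(Q(\mathbf v)\tau).$$
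The function $pe^{-2\pi Q}$ is Schwartz and $\mathcal Vp=2np$. By Vignéras's theorem [Vig], $\theta(p)$ has weight $N+2n$, and $\theta(p,\tau,\phi)|\gamma_r=\theta(p,\tau,\phi_r)$.

Let $L=-2iy^2\partial_{\bar\tau}$. Differentiating termwise, and using (2.1) and $\widehat Q=Q-\frac1{4\pi}(\mathcal E+N)+\frac1{16\pi^2}\Delta$, we obtain
$$\delta\,\theta(p)=\theta(\widehat Qp),\qquad L\,\theta(\varphi_P)=d\,\theta(\alpha_P)\quad(P\in\mathcal H_j).\tag{2.3}$$
The kernel $E_{\psi,P}$ is the integral of $\theta(\alpha_P)\wedge\frac{du}u$ along the fibres of $X\to S$.

Whenever we integrate $p$ over a cell and $p$ has degree $N-1$, we replace it by $p\wedge\frac{du}u$. A *logarithmic function* on a cell is a function $h=h_0+h_1\log u$, with $h_0$ smooth on the simplex and $h_1$ constant. A vector is *regular* if $v\ne0$ and $w\ne0$, and *singular* otherwise. The letter $\rho$ denotes a small positive constant.

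**Lemma 2.2.** *The form $\theta(p)$ decreases rapidly as $u\to0$ and as $u\to\infty$, locally uniformly in $(z_1,\tau)$. For $y\ge1$, the contribution of the regular vectors to $\int_{\bar c}h\,\theta(p)$ is $O(e^{-\rho y})$. That of the singular vectors is $y^{-n}(A+B\log y)$, with constants $A,B$. If $h_1=0$ and $p(z,0)=0$, then $B=0$. The same holds for integrals along the fibres.*

*Proof.* Scalars in $G$ fix $P$. So in the coordinates $(z_1,\log u)$, the coefficients of $p$ depend only on $z_1$ and $(v/u,uw)$. For $z_1$ in a compact set and $\mathbf v$ regular in a fixed lattice,
$$M\asymp u^{-2}\|v\|^2+u^2\|w\|^2\gg u^2+u^{-2}+\|\mathbf v\|.\tag{2.4}$$
The term of index $\mathbf v$ is bounded by a polynomial in $yM$ times $e^{-\pi yM}$, which settles the regular vectors.

Integrating $\mathcal Vp=2np$ over $\{v=0\}$ gives $(N+2n)\int p(0,w)\,dw=0$. If $N+2n=0$, then $N=2$ and $p$ is a multiple of
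$$\big(a_1(\lambda b)_2-a_2(\lambda b)_1\big)e^{-\pi\|a\|^2}.$$
On singular vectors $b=\pm a$, so the integral is then a multiple of $\lambda_{21}-\lambda_{12}=0$. Thus $\int p(0,w)\,dw=0$ in all cases, and likewise $\int p(v,0)\,dv=0$.

By Poisson summation, the function
$$\Sigma_1(t)=\sum_v\phi(v,0)\,p(z_1,(tv,0))-\phi(0)p(z_1,0)\mathbf 1_{t\ge1}$$
decreases rapidly at $0$ and at $\infty$. So does its analogue $\Sigma_2$ in the variable $w$. This gives the rapid decrease of $\theta(p)$. For $y\ge1$, the singular part of $\theta(p)$ is
$$y^{-n}\Big(\Sigma_1(\sqrt y/u)+\Sigma_2(\sqrt y\,u)+\phi(0)p(z_1,0)\mathbf 1_{y^{-1/2}\le u\le y^{1/2}}\Big).$$
Integrating against $(h_0+h_1\log u)\frac{du}u$ gives the remaining claims. ∎

## 3. The higher regularized lifts

**3.1. An estimate.**

**Lemma 3.1.** *Let $c$ be a transverse simplex, $h$ a logarithmic function and $s\ge0$.*

1. *For $y\ge1$,*
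$$\sum_{\mathbf v\ \rm regular}|m_f(\mathbf v)|(1+|Q(\mathbf v)|)^s\int_{\bar c}|h\,p(z,\sqrt y\,\mathbf v)|=O(y^{(d-N)/2}).$$
2. *The same sum, with $\bar c$ replaced by the fibre over $z_1$, is $O(e^{-\rho y})$ locally uniformly on $S\smallsetminus S_f$. This remains true after differentiating $p$ in $z_1$.*
3. *We have*
$$\lim_{y\to\infty}y^{-j}\sum_{\mathbf v\ \rm regular}m_f(\mathbf v)\int_{\bar c}h\,\varphi_P(z,\sqrt y\,\mathbf v)=\sum_{Q(\mathbf v)>0}m_f(\mathbf v)P(\mathbf v)\sum_{z\in\bar c\cap X_{\mathbf v}}\iota(z)h(z),$$
*and the sum on the right is finite.*

*Proof.* The function $m_f$ is supported on a lattice, and $Q$ is bounded above on its support. Also $m_f(\mathbf v)=O(e^{C\sqrt{|Q(\mathbf v)|}})$ by [BF, Lemma 3.4], and $2|Q|\le M$. By (2.4), any region where $\|a\|^2\ge\rho M$ therefore makes a total contribution that is exponentially small in $y$.

Let $z_1$ range over a compact set. Since $\|a\|^2=M-2Q$, all but finitely many regular vectors in the support of $m_f$ satisfy $\|a\|^2\ge M/2$ everywhere. For each remaining vector, $\|a\|^2/M$ tends to $1$ as $u\to0,\infty$, and it vanishes only where $zw=v$. This proves (2). It also reduces (1) and (3) to small neighbourhoods of finitely many intersection points.

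Near such a point, choose $g$ smoothly on $\bar c$. By transversality, $-a$ is a local coordinate system, with orientation $\iota(z)$. We have $|p(z,\sqrt y\,\mathbf v)|\ll y^{d/2}e^{-\pi y\|a\|^2/2}$, which gives (1).

Up to terms of degree less than $N+2j$ in $b$, the form $\varphi_P$ equals
$$P(\mathbf v)\,e^{-\pi\|a\|^2}(\lambda b)_1\wedge\dots\wedge(\lambda b)_N .$$
The omitted terms contribute $O(y^{-1/2})$ in (3). At the intersection point, $\lambda b=-da$. Since $y^{N/2}e^{-\pi y\|a\|^2}$ is an approximate identity, (3) follows. ∎

**3.2. Convergence.** For $H$ of even weight, put
$$I_T(H)=\sum_r\int_0^{w_r}(H|\gamma_r)(x+iT)\,dx.$$
In weight zero, the integral of $H\,d\mu$ over $\mathcal F_T\smallsetminus\mathcal F_1$ is $\int_1^TI_y(H)\,y^{-2}dy$. For $H_0$ of weight $0$ and $H_{-2}$ of weight $-2$, Stokes' theorem gives
$$\int_{\mathcal F_T}LH_0\,d\mu=I_T(H_0),\qquad\int_{\mathcal F_T}\delta H_{-2}\,d\mu=-\frac{I_T(H_{-2})}{4\pi T^2}.\tag{3.1}$$

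The next proposition covers both lifts of the introduction.

**Proposition 3.2.** *Let $0\le i\le j$ and $P\in\mathcal H_i$. The form $\int^{\rm reg}E_{\psi,P}\,\delta^{j-i}f\,d\mu$ is smooth on $S\smallsetminus S_f$. It is absolutely integrable over every transverse simplex $c$, and $\int_c$ commutes with $\int^{\rm reg}$.*

*Proof.* We examine $I_y(E_{\psi,P}\delta^{j-i}f)$. The nonholomorphic parts of $f$ and their derivatives decay exponentially, so by Lemma 2.2 they contribute a smooth, exponentially small term.

For the holomorphic parts, $\delta^{j-i}e(m\tau)$ is $e(m\tau)$ times a homogeneous polynomial of degree $j-i$ in $m$ and $1/y$. The singular vectors therefore contribute $y^{1-j}(A+B\log y)$, with $A,B$ smooth on $S$. For $j\ge1$ this is integrable against $y^{-2}dy$. For $j=0$ we have $B=0$, since $\alpha^0(z,0)=0$, and the resulting term $A\log T$ is removed by the regularization.

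By Lemma 3.1(2), the contribution of the regular vectors is exponentially small off $S_f$, as are its derivatives. By Lemma 3.1(1) and (2.2), the integral of its absolute value over $c$ is $O(y^{1-i}y^{(2i-1)/2})=O(y^{1/2})$. This is integrable against $y^{-2}dy$, so Fubini's theorem applies. ∎

Let $E=\int_cE_\psi$. By (2.3), $\delta^iE$ is the integral of $\theta(\widehat Q^i\alpha^0)$ over $\bar c$. The same estimates give $I_T(\delta^iE\cdot\delta^{j-1-i}f)=O(T\log T)$ for $0\le i<j$. Applying the second formula of (3.1) $j$ times, we obtain
$$\int_c\Phi_j(z_1,f,\phi)=(-1)^j\int^{\rm reg}\delta^j\Big(\int_cE_\psi\Big)f\,d\mu.\tag{3.2}$$

**3.3. Adjointness formula.**

**Proposition 3.3.** *Let $\mathcal G=\sum_i\int_{\bar c_i}h_i\,\theta(\varphi_{P_i})$, with $c_i$ transverse, $h_i$ logarithmic and $P_i\in\mathcal H_j$. Write its singular part as $y^{-j}(A(\phi)+B(\phi)\log y)$. Then*
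$$\begin{aligned}\int^{\rm reg}(L\mathcal G)f\,d\mu={}&\sum_i\sum_{Q(\mathbf v)>0}m_f(\mathbf v)P_i(\mathbf v)\sum_{z\in\bar c_i\cap X_{\mathbf v}}\iota(z)h_i(z)\\&-\langle\mathcal G,\xi f\rangle+\mathbf 1_{j=0}\sum_rw_ra_r^+(f,0)A(\phi_r).\end{aligned}$$

*Proof.* By the definition of $\xi$, we have $Lf=y^k\overline{\xi f}$. Hence
$$L(\mathcal Gf)=(L\mathcal G)f+y^k\,\mathcal G\,\overline{\xi f}.\tag{3.3}$$
Integrate over $\mathcal F_T$. By Lemma 2.2, $\mathcal G$ has moderate growth, so the integral of the last term tends to $\langle\mathcal G,\xi f\rangle$.

The left side gives $I_T(\mathcal Gf)$. In it, the nonholomorphic parts of $f$ contribute $o(1)$, and the regular vectors are handled by Lemma 3.1(3). The singular vectors contribute
$$T^{-j}\sum_rw_ra_r^+(f,0)\big(A(\phi_r)+B(\phi_r)\log T\big).$$
Taking the constant term as $T\to\infty$ proves the formula. ∎

*Proof of Theorem 1.1.* Take $h_i=\log\det z=2N\log u$, so that $\mathcal G=-E'_\varphi(c,\phi)$. Apply (2.3) and Stokes' theorem on the cells. There are no terms at $u=0,\infty$, by Lemma 2.2. The terms on the faces cancel, because $c$ is a cycle and $\det z$ is $\Gamma$-invariant. Thus
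$$L\mathcal G=-2N\sum_i\int_{\bar c_i}\frac{du}u\wedge\theta(\alpha_{P_i})=2N(-1)^N\sum_i\int_{c_i}E_{\psi,P_i}.$$
Propositions 3.2 and 3.3 now give the theorem. ∎

## 4. Periods over tori

**4.1. Restriction to the torus.** We translate by $(\sigma_l\omega_i)\in G$, so that the coordinates of $v,w\in F$ become $v_l=\sigma_l(v)$ and $w_l=\sigma_l(w)$. This preserves $du/u$ and is compatible with the constructions of Section 2.

Let $A_{\mathbb R}\subset X$ be the set of matrices $z=\operatorname{diag}(t_1^2,\dots,t_N^2)$ with $t_l>0$, oriented by $d^\times t=\bigwedge_l dt_l/t_l$. A unit $\epsilon\in U$ acts by $t_l\mapsto\sigma_l(\epsilon)t_l$ and $(v,w)\mapsto(\epsilon v,\epsilon^{-1}w)$. The oriented cycle $c_F$ is defined by $\bar c_F=U\backslash A_{\mathbb R}$.

A regular $\mathbf v\in V$ has no zero coordinate. So $A_{\mathbb R}$ meets $X_{\mathbf v}$ exactly when $vw\gg0$. The intersection is then transverse and consists of the single point given by
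$$t_l^2=\sigma_l(v/w),\qquad\text{with}\quad\iota=\operatorname{sgn}\mathrm N(w).\tag{4.1}$$

Put $P_l(\mathbf v)=\sigma_l\mathsf P(vw)$. It is a polynomial in $\nu_l=v_lw_l$ and $\mu=Q-\nu_l$. On such polynomials $\Delta$ acts by
$$\nu_l\partial_{\nu_l}^2+\partial_{\nu_l}+\mu\partial_\mu^2+(N-1)\partial_\mu.$$
The coefficient $p_i$ of $\nu_l^i\mu^{j-i}$ in $P_l$ satisfies
$$(i+1)^2p_{i+1}+(j-i)(j-i+N-2)p_i=0,$$
so $P_l\in\mathcal H_j$. It is the Rankin–Cohen polynomial for the weights $1$ and $N-1$. It is $U$-invariant, and $P_l-Q^j$ is divisible by $\nu_l$.

**Proposition 4.1.** *We have*
$$\sum_{l=1}^N\int_{U\backslash A_{\mathbb R}}\frac{dt_l}{t_l}\wedge\theta(\alpha_{P_l})=N(-1)^{N-1}\,\delta^j\int_{c_F}E_\psi .$$

*Proof.* On $A_{\mathbb R}$ take $g=\operatorname{diag}(t_i)$. Then $\lambda=\operatorname{diag}(dt_i/t_i)$, and
$$t_i^{-1}\hat v_i-t_i\hat w_i=a_i+\tfrac1{2\pi}\partial_{a_i},\qquad t_i^{-1}\hat v_i+t_i\hat w_i=b_i-\tfrac1{2\pi}\partial_{b_i}.$$
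We also have $\beta[(0,e_i)]=t_i\beta_i$ and $\beta[(e_i,0)]=-t_i^{-1}\beta_i$. View $P_l$ as a polynomial in $\nu_1,\dots,\nu_N$. The $i$-th term of the sum defining $\alpha_{P_l}$ is then
$$-\widehat{\partial_{\nu_i}P_l}\,\big(a_i+\tfrac1{2\pi}\partial_{a_i}\big)\beta_i=0.$$
So $\alpha_{P_l}=\widehat P_l\alpha^0$ on $A_{\mathbb R}$.

Put $\chi_l=e^{-\pi\|a\|^2}\prod_{i\ne l}b_i$. On $A_{\mathbb R}$,
$$\varphi^0=b_l\chi_l\,d^\times t,\qquad\frac{dt_l}{t_l}\wedge\alpha^0=-\tfrac12a_l\chi_l\,d^\times t.\tag{4.2}$$
We have $4\hat\nu_l=(b_l-\frac1{2\pi}\partial_{b_l})^2-(a_l+\frac1{2\pi}\partial_{a_l})^2$, and $t_l\partial_{t_l}$ sends $(a_l,b_l)$ to $(-b_l,-a_l)$. Hence
$$\hat\nu_l(a_l\chi_l)=\tfrac14\big(b_l^2-\tfrac1{2\pi}\big)a_l\chi_l=\tfrac1{8\pi}\,t_l\partial_{t_l}(b_l\chi_l).$$
Writing $P_l-Q^j=\nu_lP'$, with $P'=0$ if $j=0$, we deduce from (2.3) that
$$\frac{dt_l}{t_l}\wedge\big(\theta(\alpha_{P_l})-\delta^j\theta(\alpha^0)\big)=-\tfrac1{16\pi}\,t_l\partial_{t_l}\,\theta(\varphi_{P'}).$$
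The form $\theta(\varphi_{P'})$ is $U$-invariant and rapidly decreasing, so the right side has integral zero. Now sum over $l$ and use $\sum dt_l/t_l=N\,du/u$. ∎

**4.2. Cones and linking numbers.** Call a tuple $(z_1,\dots,z_n)$ of points of $X$ *generic* if, for every regular $\mathbf v\in V$, any $N$ or fewer of the vectors $v,z_1w,\dots,z_nw$ are linearly independent. Let $\mathcal C_n$ be the free abelian group on generic $n$-tuples, with $\mathcal C_0=\mathbb Z$. Define
$$\partial[z_1,\dots,z_n]=\sum_i(-1)^i[z_1,\dots,z_{i-1},z_{i+1},\dots,z_n].$$
We identify a tuple with the parametrized cone $s\mapsto\sum s_iz_i$ on $\mathbb R_{\ge0}^n\smallsetminus\{0\}$. Then $\partial$ is the oriented boundary.

A generic $N$-tuple $C$ is, after reparametrization, a cell transverse to every $X_{\mathbf v}$. Indeed, $\sum s_iz_iw=v$ has a unique real solution, and no $s_i$ vanishes. The intersection number $\langle C,\mathbf v\rangle$ is $\operatorname{sgn}\det(z_1w,\dots,z_Nw)$ if all $s_i>0$, and zero otherwise.

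Let $\mathcal C'_\bullet$ be the subcomplex of tuples in $A_{\mathbb R}$.

**Lemma 4.2.** *The complexes $\mathcal C_{\bullet+1}$ and $\mathcal C'_{\bullet+1}$ are free resolutions of $\mathbb Z$ over $\mathbb Z[\Gamma]$ and $\mathbb Z[U]$ respectively.*

*Proof.* Genericity is $\Gamma$-invariant, and $\Gamma$ acts freely on $X$. For $w\in F^\times$, the map $z\mapsto zw$ is surjective on symmetric matrices, and even on diagonal ones. Given finitely many generic tuples $\mathbf z$, the tuples $(z,\mathbf z)$ are therefore generic for all $z$ outside countably many proper linear subspaces. Exactness follows from $\partial[z,\mathbf z]=-[\mathbf z]-[z,\partial\mathbf z]$. ∎

Projecting cones to $S$ maps $\mathcal C'_{\bullet+1}$, up to signs, to the singular complex of the flat below $A_{\mathbb R}$. That complex is also a free resolution over $\mathbb Z[U]$. Hence some $D\in\mathcal C'_N$ represents the fundamental class of $U\backslash A_{\mathbb R}$. It is a signed Shintani domain; compare [DF]. Rapidly decreasing $U$-invariant $N$-forms have the same integral over $D$ as over $U\backslash A_{\mathbb R}$. By (4.1),
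$$\sum_{\epsilon\in U}\langle D,\epsilon\mathbf v\rangle=\operatorname{sgn}\mathrm N(w)\qquad(vw\gg0).\tag{4.3}$$

Let $\epsilon_1,\dots,\epsilon_{N-1}$ be a basis of $U$. Since $D$ is a cycle modulo $U$, we can write
$$\partial D=\sum_i(\epsilon_i-1)D_i,\qquad D_i\in\mathcal C'_{N-1}.$$
Each $D_i$ defines a class in $H_{N-2}(U,\mathbb Z)$. For $N=2$ there is nothing to check. For $N\ge3$, we have $\sum(\epsilon_i-1)\partial D_i=0$ in a free $\mathbb Z[U]$-module. If $I$ is the augmentation ideal, the $\epsilon_i-1$ form a basis of $I/I^2$. So $\partial D_i\in I\mathcal C'_{N-2}$, as required.

We use the following result, which is [LS, Theorem 1.8] for the group $\mathrm{SL}_N$.

**Theorem 4.3** (Li–Sun). *Let $\Gamma\subset\mathrm{SL}_N(\mathbb Z)$ be a congruence subgroup and $E$ a nontrivial irreducible finite-dimensional complex representation of $\mathrm{SL}_N(\mathbb R)$. Then $H^i(\Gamma,E)=0$ for $i\le N-2$.*

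Suppose $j\ge1$. The $\mathrm{SL}_N$-invariant polynomials on $V$ are the polynomials in $Q$, and $\Delta Q^j=j(j+N-1)Q^{j-1}\neq0$. So $\mathcal H_j$ and its dual have no trivial constituent.

Let $\mathcal H_j(\mathbb Z)$ be the lattice of elements with integer coefficients in the original coordinates of $V$. The group $H_{N-2}(\Gamma,\mathcal H_j(\mathbb Z))$ is finitely generated [BS], so it is finite by Theorem 4.3. Let $\kappa_0$ be its exponent. It does not depend on $F$.

In the original coordinates, $vw$ and $\operatorname{Tr}(vw)$ are bilinear forms with coefficients in $\mathfrak b$, because $1=\sum\omega_i\omega_i^\vee\in\mathfrak b$. Hence $\mathsf P(vw)$ is a $U$-invariant element of $\mathcal H_j(\mathbb Z)\otimes\mathfrak b^j$, and $D_i\otimes\mathsf P$ is a cycle modulo $\Gamma$. Its class is killed by $\kappa_0$. We can therefore choose
$$C_i\in\kappa_0^{-1}\,\mathcal C_N\otimes\mathcal H_j(\mathbb Z)\otimes\mathfrak b^j\quad\text{with}\quad\partial C_i=D_i\otimes\mathsf P\ \text{ in the $\Gamma$-coinvariants.}$$
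For $j=0$ we put $C_i=0$ and $\kappa_0=1$.

Extend intersection numbers by $\langle C\otimes P\otimes\beta,\mathbf v\rangle=\langle C,\mathbf v\rangle P(\mathbf v)\beta$. Define
$$\mathbf x(f)=\sum_{Q(\mathbf v)>0}m_f(\mathbf v)\Big(\langle D,\mathbf v\rangle\,\mathsf P(vw)\otimes\frac vw-\sum_{i=1}^{N-1}\langle C_i,\mathbf v\rangle\otimes\epsilon_i^2\Big).\tag{4.4}$$
The sum is finite by Lemma 3.1, and its first term occurs only when $v/w\gg0$. For $j\ge1$, the quantity $\sum m_f(\mathbf v)\langle C_i,\mathbf v\rangle$ is a linking number of $D_i\otimes\mathsf P$ with the singular cycle of $f$.

**4.3. Proof of Theorem 1.2.** Let $\sigma_lC_i$ be obtained by applying $\sigma_l$ to the factor $\mathfrak b^j$. Write $\int_{C\otimes P}\theta(\varphi)$ for $\int_C\theta(\varphi_P)$, and set
$$\mathcal G=\sum_{l=1}^N\Big(\int_D\log(t_l^2)\,\theta(\varphi_{P_l})-\sum_{i=1}^{N-1}\log\sigma_l(\epsilon_i^2)\int_{\sigma_lC_i}\theta(\varphi)\Big).\tag{4.5}$$

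By (2.3), Stokes' theorem and the $U$-invariance of $\theta(\alpha_{P_l})$,
$$L\int_D\log(t_l^2)\,\theta(\varphi_{P_l})=-2\int_D\frac{dt_l}{t_l}\wedge\theta(\alpha_{P_l})+\sum_i\log\sigma_l(\epsilon_i^2)\int_{D_i}\theta(\alpha_{P_l}).$$
The integral $\int_C\theta(\alpha_P)$ depends only on the image of $C\otimes P$ in the $\Gamma$-coinvariants. For $j\ge1$, this gives
$$L\int_{\sigma_lC_i}\theta(\varphi)=\int_{D_i}\theta(\alpha_{P_l}),$$
so the boundary terms cancel in $L\mathcal G$. For $j=0$ they cancel after summing over $l$, because $P_l=1$ and $\mathrm N(\epsilon_i)=1$. In both cases, Proposition 4.1 gives
$$L\mathcal G=2N(-1)^N\,\delta^j\int_{c_F}E_\psi .$$
By (3.2),
$$2N(-1)^{N+j}\int_{c_F}\Phi_j(z_1,f,\phi)=\int^{\rm reg}(L\mathcal G)f\,d\mu .$$
Now apply Proposition 3.3. By (4.1), its intersection term is $\operatorname{reg}\mathbf x(f)$.

For $j=0$ we must also identify $A(\phi)$. Here $\mathcal G$ is the derivative at $s=0$ of $\int_{U\backslash A_{\mathbb R}}(t_1\cdots t_N)^{2s}\theta(\varphi^0)$. By (4.2), the vector $0$ does not contribute. By the proof of Lemma 2.2, the sums over $w=0$ and over $v=0$ then each give an entire function of $s$. Unfold each in its half-plane of convergence, using
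$$\int_0^\infty t^{1+s}e^{-\pi t^2}\frac{dt}t=\tfrac12\pi^{-\frac{1+s}2}\Gamma\!\left(\tfrac{1+s}2\right).$$
Their sum is $2^{-N}\big(y^{Ns}Z_1(-2s)+y^{-Ns}Z_2(2s)\big)$. Differentiating gives $A(\phi)=Z(\phi)$.

Formula (1.1) follows from (4.3) and (4.4), since units have order zero at $\mathfrak p$. Finally, choose an integer $d_0\ge1$ such that the finitely many $\mathrm{SL}_2(\mathbb Z)$-translates of $\phi$ are supported in $d_0^{-1}\mathbb Z^{2N}$. By (4.4), $\kappa=\kappa_0d_0^{2j}$ has the required property. ∎

Corollary 1.2.1 follows by writing $(-1)^{N+j}\kappa\,\mathbf x(f)=\sum\beta_i\otimes x_i$.

**4.4. Proof of Theorem 1.3.** Let $K\subset\mathbb R$ be the compositum of the fields $\sigma_lF$. By Baker's theorem [Ba, Theorem 2.1], the map $\overline{\mathbb Q}\otimes K_{>0}\to\mathbb C$ sending $\beta\otimes x$ to $\beta\log x$ is injective. The period is a fixed nonzero multiple of the image of $\sum_l(\sigma_l\otimes\sigma_l)\mathbf x(f)$.

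A finite-dimensional subspace of $\overline{\mathbb Q}\otimes K_{>0}$ involves only finitely many primes of $K$. So it suffices to find infinitely many primes $\mathfrak P$ at which one of these tensors has nonzero order.

*Choice of $\phi$.* Call $\Pi\in K$ *good* if it is totally positive and generates a prime $\mathfrak P$ over a rational prime that splits completely in $K$. For such $\Pi$ put
$$\pi_l=\sigma_l^{-1}\mathrm N_{K/\sigma_lF}(\Pi)\in F.$$
These elements are totally positive and generate the $N$ distinct primes $\mathfrak p_l=\sigma_l^{-1}(\mathfrak P)$. We have $\operatorname{ord}_{\mathfrak P}\circ\sigma_l=\operatorname{ord}_{\mathfrak p_l}$.

Fix a good $\Pi^0$ of norm $p_0$, with associated elements $\pi_l^0$. Choose an integer $\ell>p_0+1$, prime to $p_0$, modulo which the $\pi_l^0$ are distinct. Let $\phi$ be the characteristic function of
$$(\pi_1^0+\ell\mathcal O_F)\times(1+\ell\mathcal O_F).$$
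Since $Q$ is integral on this set, we may take $\Gamma'=\Gamma_1(\ell')$ for some $\ell'\ge5$, with $\gamma_\infty=1$ and $w_\infty=1$. The group $U_\ell$ of units congruent to $1$ modulo $\ell$ contains $U$, and its elements have norm $1$.

*Choice of $\mathfrak P$ and $f$.* By Hecke's equidistribution theorem [La, Chapter XV, §5], infinitely many primes have a good generator $\Pi\equiv\Pi^0\pmod\ell$ whose conjugates have ratios as close to $1$ as we wish. In particular, we can require that the ratio of any two of the numbers $\sigma_i(\pi_l)$ is less than $1+1/N$.

Put $n=\operatorname{Tr}\pi_1$. Then $n^{-j}\sigma_1\mathsf P(\pi_1)$ is the value of a fixed nonzero polynomial at $\sigma_1(\pi_1)/n$. This argument is irrational and as close to $1/N$ as we wish. We can therefore also require $\mathsf P(\pi_1)\ne0$.

For large $n$, apply Riemann–Roch on the $\mathbb Q$-model of $X_1(\ell')$ for which $q$-expansions at $\infty$ are rational. It gives a weakly holomorphic $f$ of weight $2-k$ whose only pole is at $\infty$, of exact order $n$. After scaling, its principal part has integer coefficients. For $Q(\mathbf v)>0$ we then have $m_f(\mathbf v)=a_\infty^+(f,-Q(\mathbf v))\phi(\mathbf v)$, so $f$ is integral.

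*The order at $\mathfrak P$.* Suppose that $(v,w)$ contributes to (1.1) at $\mathfrak p_l$. Then $vw=\pi_lx$ for a totally positive integer $x$, and $\operatorname{Tr}(vw)\le n$.

If $x\ne1$, the inequality of arithmetic and geometric means gives $\operatorname{Tr}x\ge N+1$. Then $\operatorname{Tr}(\pi_lx)\ge(N+1)\min_i\sigma_i(\pi_l)>n$, a contradiction. So $vw=\pi_l$, and the congruences force $l=1$.

The element $v$ is not a unit, since $\mathrm N(v)\equiv p_0\not\equiv\pm1\pmod\ell$. Hence $w\in U_\ell$ and $v=\pi_1/w$. All such pairs lie in the support of $\phi$, so
$$\sum_l\sigma_l\big(\operatorname{ord}_{\mathfrak p_l}\mathbf x(f)\big)=a_\infty^+(f,-n)\,[U_\ell:U]\,\sigma_1\mathsf P(\pi_1)\neq0 .$$
The left side is the order at $\mathfrak P$ of $\sum_l(\sigma_l\otimes\sigma_l)\mathbf x(f)$. ∎

**4.5. Proof of Theorem 1.4.** For weakly holomorphic $f$, the proof of Theorem 1.2 also computes the regularized period when $N=1$. In that case $U=1$ and $D=X$, there are no chains $C_i$, and $\mathsf P=0$ for $j\ge1$.

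Let $N_i=[F_i:\mathbb Q]$. Passing to subgroups of finite index in $U$ and $\Gamma'$ multiplies the period by a positive integer. By linearity, we may therefore assume that $\phi=\bigotimes\phi_i$, that $U=\prod U_i$, and that each $(F_i,\phi_i,U_i,\Gamma')$ is as in §1.3.

By (4.2), the restricted theta series factor over the fields $F_i$, and each factor decreases rapidly by Lemma 2.2. So $\int_{c_F}E_\psi$ converges absolutely, and
$$N(-1)^{N}\int_{c_F}E_\psi=\sum_iN_i(-1)^{N_i}\,H_i\int_{c_{F_i}}E_\psi,\qquad H_i=\prod_{m\ne i}\int_{\bar c_{F_m}}\theta(\varphi^0).$$

Each factor of $H_i$ is a holomorphic modular form, by (2.3), Stokes' theorem and Lemma 2.2. By unfolding, its nonconstant coefficients at each cusp are finite signed sums of values of an algebraic-valued Schwartz function. Its weight is positive, so its constant terms are algebraic too.

Thus $H_i\delta^jf$ has weight $2-N_i$ and is a polynomial in $(4\pi y)^{-1}$ of degree $j'\le j$. Its coefficients have algebraic $q$-expansions at all cusps. The leading coefficient $f'$ is weakly holomorphic of weight $k'=2-N_i-2j'$.

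The leading coefficient of $\delta^{j'}f'$ is $(-1)^{j'}k'(k'+1)\cdots(k'+j'-1)f'$. The scalar is nonzero, because $k'+j'-1<0$ when $j'\ge1$. By induction on the degree,
$$H_i\,\delta^jf=\sum_{j'=0}^j\delta^{j'}f_{i,j'},$$
where $f_{i,j'}$ is weakly holomorphic of weight $2-N_i-2j'$ with algebraic coefficients. This is the Rankin–Cohen decomposition, also used in [Li2].

The regularized period over $c_F$ is therefore a rational linear combination of the periods of $\Phi_{j'}(z_1,f_{i,j'},\phi_i)$ over $c_{F_i}$. Theorem 1.2 applies to each of them. ∎
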